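\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}

\newcommand{\zz}{\mathbb{Z}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\ff}{\mathbb{F}}
\newcommand{\td}{\mathbin{\triangledown}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}

\newtheorem{theo}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemm}[equation]{Lemma}
\newtheorem{coro}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{defi}[equation]{Definition}
\newtheorem{exam}[equation]{Example}
\newtheorem{rema}[equation]{Remark}
\newtheorem{ques}[equation]{Question}

\title{Triple systems and the Tits representation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We characterise Krammer's $(2,3)$-graphs by an incidence axiom. We attach a group to every finite triple system and determine exactly when its Cayley graph is a $(2,3)$-graph, in which case the group has a Tits representation. Krammer's theorem on intervals thereby extends to arbitrary families of subsets. We answer his question on cyclic permutations, classify the finite residues of his group $K_n$ in all ranks, and find the Zariski closure of $K_n$ for $n\geq6$.

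Math classification 2020: primary 52C35, secondary 20F55, 22E40.
\end{abstract}

\section{Introduction}

A {\em triple system\/} is a set $E$ of points together with a set of $3$-element subsets, called lines, any two of which share at most one point. If $E$ is finite, let $K(E)$ be the group with generators $t_a$ ($a\in E$) and relators
\[ t_a^2,\qquad (t_at_b)^2\ \text{ if no line contains $a,b$},\qquad (t_at_bt_c)^2\ \text{ if $\{a,b,c\}$ is a line}. \]
Let $\sigma_a$ be the permutation of $E$ which exchanges $b$ and $c$ for every line $\{a,b,c\}$ and fixes all other points. We call $E$ {\em coherent\/} if the $\sigma_a$ satisfy the above relations.

By a theorem of Tits \cite[chapter~V, \S4]{bou}, a Coxeter group acts simply transitively on the chambers of a simplicial arrangement in a convex cone. Krammer \cite{kra} extended the method to {\em fully coloured graphs}. These resemble Cayley graphs of Coxeter groups, but the Coxeter matrix $m$ may vary from vertex to vertex. A {\em $(2,3)$-graph\/} is one in which $m$ has off-diagonal entries $2$ and $3$ and for which Tits's formula produces an arrangement. The main theorem of \cite{kra} says that the {\em admissible graphs}, which are built from families of subintervals of $\{1,\ldots,n\}$, are $(2,3)$-graphs. The family of all subintervals gives the Cayley graph of a group $K_n$, which is therefore linear. The proof inspects the configurations of three intervals one at a time.

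Our main results replace this family of examples by necessary and sufficient conditions. Theorem~\ref{label} states that a fully coloured graph with $m\in\{2,3\}$ is a $(2,3)$-graph if and only if it has any realisation at all, and if and only if its edges admit a labelling that obeys one incidence axiom. Some restriction on $m$ is needed for such a statement, since there are simplicial pseudoline arrangements which cannot be stretched \cite{cu2}. Theorem~\ref{group} states that {\em the Cayley graph of $K(E)$ is a $(2,3)$-graph if and only if $E$ is coherent}. In that case $K(E)$ embeds in $\GL(\zz^E)$.

If $E$ lies in a vector space over $\ff_2$ and its lines are of the form $\{a,b,a+b\}$, coherence means just that no point is collinear with exactly one point of a line. This gives a $(2,3)$-graph for every alternating bilinear map over $\ff_2$ and for every family of bipartitions of a set. The first class contains the simply laced Coxeter groups. The second contains the admissible graphs, and yields a positive answer to the question on cyclic permutations at the end of \cite{kra} (corollary~\ref{cyclic}).

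The finite $(2,3)$-graphs of rank $4$ are listed without proof in \cite{kra}. Geis \cite{gei} showed that there are finitely many simply laced simplicial arrangements of rank $4$ whose characteristic polynomial splits. Theorem~\ref{label} makes the classification of Cuntz and Heckenberger \cite{ch} applicable, and we obtain the list in all ranks, with no hypothesis on the polynomial (theorem~\ref{finite}). Every graph in the list is a residue of some $K(E)$. Apart from type $A$, only five irreducible ones are admissible (theorem~\ref{finadm}). For infinite graphs there is no such list: in rank $4$ there are already uncountably many (proposition~\ref{many}).

The Tits representation of a Coxeter group preserves a quadratic form; its Zariski closure is studied in \cite{bdh}, and those of other reflection groups in \cite{adlm}. We show that $K_n$ behaves differently. For $n\geq6$, after removing a summand with finite image, its Zariski closure consists of all matrices of determinant $\pm1$ (theorem~\ref{zariski}).

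Several ingredients have appeared elsewhere. The $(2,3)$-graphs are Weyl groupoids in the sense of \cite{hy} with simply laced Cartan matrices. The relation $(t_at_bt_c)^2=1$ for collinear points occurs in Manin's work on cubic surfaces \cite{man}. For the edges and triangles of a complete graph, $K(E)$ is the group $G_n^2$, which Manturov \cite{mt} related to a Coxeter group; see also \cite{dht} for groups that share their Cayley graph with a Coxeter group. The idea of tracking reversals of intervals by subsets is taken from the theory of cactus groups \cite{djs,mos}.

Section~\ref{s2} recalls what we need from \cite{kra} and proves the labelling criterion. Section~\ref{s3} treats triple systems. Section~\ref{s4} deals with classification and section~\ref{s5} with the Zariski closure.

\section{Labellings of coloured graphs}\label{s2}

Let $S$ be a finite set of {\em colours\/} and $F_S$ the free monoid on $S$. A {\em pregraph\/} $(V,S,m)$ consists of a set $V$ with a right action of $F_S$ and numbers $m(v;s,t)\in\{2,3\}$, for $v\in V$ and distinct $s,t\in S$, such that
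\[ vss=v,\qquad m(v;s,t)=m(v;t,s)=m(vs;s,t),\qquad v(st)^{m(v;s,t)}=v. \]
Its {\em rank\/} is $\#S$, and its {\em $I$-residues\/} are the orbits of $F_I$ for $I\subset S$. We join $v$ to $vs$ by an edge of colour $s$ and write $d$ for the distance. Isomorphisms may permute the colours.

The {\em universal cover\/} at $v$ is the pregraph whose vertices are the words in $F_S$ modulo
\[ g\,ss\,h\equiv gh,\qquad g\,(st)^{m(vg;s,t)}\,h\equiv gh. \]
It depends only on the function $(g,s,t)\mapsto m(vg;s,t)$. A {\em fully coloured graph\/} is a pregraph which equals its universal cover. In the terminology of \cite{kra}, these are the connected fully coloured graphs of finite rank with $m\in\{2,3\}$.

Put $n(v;s,t)=m(v;s,t)-2$. The closed walk of length $2m(v;s,t)$ from $v$ with colours alternately $s$ and $t$ is a {\em polygon}. Let its $i$th edge start at $v_i$ and have colour $s_i$. For every third colour $r$, the numbers $n_i=n(v_i;r,s_i)$ form a {\em structure sequence\/} of the polygon.

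A {\em realisation\/} assigns to each vertex $v$ a basis $(q(v,s))_{s\in S}$ of a fixed real vector space $Q$, with $q(vs,t)=q(v,t)$ for $t\neq s$. The cone $C(v)$ on this basis is a {\em chamber}, and the hyperplanes spanned by facets of chambers are {\em walls}. One requires that $C(v)$ and $C(vs)$ lie on opposite sides of their common facet, and that the $2m$ chambers of a polygon surround their common face in the manner of the sectors cut out by $m$ hyperplanes.

Let $(\alpha(v,s))_{s\in S}$ be the dual basis. Its elements are called {\em roots}. The realisation is {\em standard\/} if
\begin{equation}\label{roots}
\alpha(vs,s)=-\alpha(v,s),\qquad \alpha(vs,t)=\alpha(v,t)+n(v;s,t)\,\alpha(v,s)\quad(t\neq s).
\end{equation}
A {\em $(2,3)$-graph\/} is a fully coloured graph with a standard realisation. We use the following results from sections 2 and 3 of \cite{kra}.

\begin{theo}[Krammer]\label{kr}
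{\upshape(a).} In a realisation, the union of the chambers is convex, no wall meets the interior of a chamber, and $d(v,w)$ is the number of walls separating $C(v)$ from $C(w)$.

{\upshape(b).} A fully coloured graph is a $(2,3)$-graph if and only if every structure sequence of a square has period $2$, and every structure sequence of a hexagon has period $2$ or $3$. (Periods need not be minimal.)

{\upshape(c).} The irreducible $(2,3)$-graphs of rank $3$ are the Coxeter graphs $A_3$, $\tilde A_2$ and the graph $A(3,7)$ of the arrangement $xyz(x+y)(y+z)(z+x)(x+y+z)=0$.
\end{theo}

\begin{defi}
A labelling of the edges of a pregraph by elements of some set is {\em linear\/} if the following hold.
\begin{itemize}
\item[(L1)] At every vertex, edges of distinct colours have distinct labels.
\item[(L2)] The labels around every polygon read $abab$ or $abcabc$. We call $\{a,b\}$, respectively $\{a,b,c\}$, the {\em block\/} of the polygon.
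\item[(L3)] Two blocks with two common elements are equal.
\end{itemize}
\end{defi}

In a triple system we write $x*a=\sigma_a(x)$, and read iterated products from left to right. We write $a\sim b$, and say that $a,b$ are {\em collinear}, if they are distinct points of a line. Thus $a\sim b$ if and only if $b*a\neq b$, and then $a*b=b*a$. The symbol $[a\sim b]$ is $1$ if $a\sim b$ and $0$ otherwise.

\begin{theo}\label{label}
For a fully coloured graph $\Gamma$ the following are equivalent.

{\upshape(a).} $\Gamma$ has a realisation.

{\upshape(b).} $\Gamma$ has a linear labelling.

{\upshape(c).} $\Gamma$ is a $(2,3)$-graph.
\end{theo}

\begin{proof}
Clearly (c) implies (a). Assume (a) and label each edge by the wall it crosses. Then (L1) and (L2) hold. Let $p$ be a relatively interior point of the face common to the chambers of a polygon. These chambers cover a neighbourhood of $p$, so by theorem~\ref{kr}(a) every wall through $p$ belongs to the block. Hence a block containing $H$ and $H'$ consists of all walls containing $H\cap H'$. This proves (L3).

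Assume (b). The $3$-element blocks are the lines of a triple system. Suppose that the edges of colours $s,t$ at $v$ have labels $a,b$. By (L2) and (L3), we have $n(v;s,t)=[a\sim b]$, and the edge of colour $t$ at $vs$ has label $b*a$. We verify the condition of theorem~\ref{kr}(b).

Let $a,b,x$ be three labels at a vertex, with $a\not\sim b$. Carry $x$ to the opposite vertex of the square along both of its halves. We find
\begin{equation}\label{sq}
x*a*b=x*b*a,\qquad\text{and therefore}\qquad x\sim a\iff x*b\sim a.
\end{equation}
So opposite entries in a structure sequence of a square are equal.

Now let $v_0,\ldots,v_5$ be a hexagon whose edges, starting with $v_0v_1$, are labelled $a,b,c,a,b,c$. Fix a third colour and let $x_i$ be its label at $v_i$. Then $n_i=0$ if and only if $x_i=x_{i+1}$. We may assume that the structure sequence is not constant and that $n_0=0$. Put $x=x_0=x_1$. Applying (\ref{sq}) at $v_1$ to the pair $a\not\sim x$ and the third label $b$ gives
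\begin{equation}\label{hx}
b*x*a=c*x,\qquad b\sim x\iff c\sim x.
\end{equation}
Thus $n_1=n_5$. In the same way the two neighbours of any zero entry are equal, so two adjacent zeros would make the sequence constant. Hence $n_1=n_5=1$.

The points $x_2=b*x$ and $x_5=c*x$ are distinct, and $x_2*a=x_5$ by (\ref{hx}). Also $x_3*a=x_4$. Therefore $x_2=x_3$ if and only if $x_4=x_5$. If these equalities hold, the sequence is $(0,1,0,1,0,1)$.

Suppose that they fail, so that $n_2=n_4=1$. There is a second hexagon through $v_1$, with block $\{b,x_2,x\}$. Carrying the label $a$ along both of its halves gives
\[ a*b*x_2*x=a*x*x_2*b. \]
The left side is $c*x_2*x=x_3*x$ and the right side is $x_5*b=x_4$. So $x_3*x=x_4=x_3*a$. If $x_3\neq x_4$, then both $x$ and $a$ are the third point of the line through $x_3$ and $x_4$, contrary to (L1). So $n_3=0$ and the sequence is $(0,1,1,0,1,1)$.
\end{proof}

\section{Triple systems}\label{s3}

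\subsection{Main result}

Let $E$ be a coherent triple system, possibly infinite, and $I$ a finite set. For an injective map $u\colon I\to E$ put
\[ u\td s=\sigma_{u(s)}\circ u,\qquad n(u;s,t)=[u(s)\sim u(t)]. \]
Give the edge from $u$ to $u\td s$ the label $u(s)$. Let $a=u(s)$ and $b=u(t)$. The walk with colours $s,t,s,\ldots$ has labels $a,b,a,b,\ldots$ if $a\not\sim b$, and $a,c,b,a,c,b,\ldots$ if $\{a,b,c\}$ is a line. By coherence it closes after four, respectively six, steps. So the injective maps form a pregraph with a linear labelling. Let $\Gamma(u)$ be its universal cover at $u$.

\begin{prop}\label{gu}
The graph $\Gamma(u)$ is a $(2,3)$-graph. For $J\subset I$, its $J$-residue through the base vertex is $\Gamma(u|_J)$.
\end{prop}

\begin{proof}
The labelling lifts to $\Gamma(u)$, so theorem~\ref{label} applies. The graph $\Gamma(u|_J)$ maps onto the residue. The roots $\alpha(v,s)$ with $s\in J$ obey the same recursion (\ref{roots}) in both graphs, and they determine a vertex of $\Gamma(u|_J)$ by theorem~\ref{kr}(a). So the map is injective.
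\end{proof}

\begin{theo}\label{group}
Let $E$ be a finite triple system. The Cayley graph of $K(E)$ with respect to the $t_a$ is the underlying graph of a $(2,3)$-graph if and only if $E$ is coherent. If it is, then $K(E)$ acts linearly and simply transitively on the chambers, and
\begin{equation}\label{rep}
t_a\,\alpha_a=-\alpha_a,\qquad t_a\,\alpha_b=\alpha_{b*a}+[a\sim b]\,\alpha_a\quad(b\neq a)
\end{equation}
defines a faithful representation of $K(E)$ on $\zz^E$.
\end{theo}

\begin{proof}
Suppose that $E$ is coherent, so that $*$ extends to a right action of $K(E)$ on $E$. Give colour $s\in E$ to the edge from $g$ to $g\,t_{s*g}$. The maps $u_g\colon s\mapsto s*g$ then change by $\td$ along edges, and the polygons are exactly the cycles that spell relators of length $4$ or $6$. Hence the Cayley graph is $\Gamma(\mathrm{id}_E)$, which is a $(2,3)$-graph.

Left multiplication by $h$ is an automorphism taking colour $s$ to $s*h^{-1}$. As (\ref{roots}) determines all roots from those at one vertex, this automorphism is induced by a linear map. With $\alpha_s=\alpha(1,s)$, formula (\ref{roots}) gives (\ref{rep}). The representation is faithful because distinct vertices have distinct chambers.

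For the converse we use two homomorphisms. The first is the evident one, $K(E)\to(\zz/2)^E$. The second sends the generators on a given line to the three transpositions of $S_3$ and all others to $1$. It shows that $t_a,t_b$ do not commute if $a\sim b$.

We also use the following property of $(2,3)$-graphs. Suppose that $vs$ and $vt$ are both closer to $w$ than $v$ is. Then $\alpha(v,s)$, $\alpha(v,t)$ and their sum are negative on the interior of $C(w)$, so all walls of the polygon separate $v$ from $w$. By theorem~\ref{kr}(a), we have $m(v;s,t)\leq d(v,w)$, and in case of equality $w$ is opposite to $v$ in the polygon.

Suppose now that the Cayley graph underlies a $(2,3)$-graph. If $a\not\sim b$ are distinct, take $v=g$ and $w=gt_at_b$. We see that the relator cycle is a polygon. If $\{a,b,c\}$ is a line, take $w=gt_at_bt_c=gt_ct_bt_a$, which is at distance $3$ from $g$ by the first homomorphism. A square through $gt_a$, $g$, $gt_c$ would have to spell $(t_at_c)^2$, which is impossible. So the polygon through these vertices is a hexagon in which $w$ is opposite to $g$. Each of its halves spells a permutation of $t_a,t_b,t_c$. No two of these commute, so the hexagon is the relator cycle.

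Let $u_g$ be the bijection that sends a colour to the point $a$ for which the edge from $g$ to $gt_a$ has this colour. Since every relator cycle has two alternating colours, $u_{gt_a}=\sigma_a\circ u_g$. Hence the $\sigma_a$ satisfy all relations of $K(E)$.
\end{proof}

\subsection{Examples}

A triple system is {\em binary\/} if it is a set of nonzero vectors in a vector space over $\ff_2$ and every line is of the form $\{a,b,a+b\}$. The condition in the next result is the axiom of D.~G.~Higman's delta spaces.

\begin{prop}\label{delta}
A binary triple system is coherent if and only if no point is collinear with exactly one point of a line.
\end{prop}

\begin{proof}
Let $E$ be coherent and let $x$ lie off the line $\{a,b,c\}$, with $x\not\sim b$. Then $\sigma_b$ commutes with $\sigma_x$ and so preserves its set of fixed points. Hence $x\sim a$ if and only if $x\sim c$.

Conversely, assume the condition. Let $a\not\sim b$ be distinct. For all $x$ we have $x*a\sim b$ if and only if $x\sim b$. So
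\[ x*a*b=x+[x\sim a]\,a+[x\sim b]\,b, \]
which is symmetric in $a$ and $b$.

Let $\{a,b,c\}$ be a line. We must show that $\pi=\sigma_a\sigma_b\sigma_c$ has square $1$; the order of the factors is immaterial. On the line, $\pi$ is a transposition. Extend the $\sigma$'s by the identity outside $E$, and let $P$ be a nontrivial coset of $\{0,a,b,c\}$. Join two points of $P$ if one of $\sigma_a,\sigma_b,\sigma_c$ exchanges them. The resulting graph on four vertices has no vertex of degree $1$. So it has no edges, or is a triangle, a $4$-cycle, a complete graph minus an edge, or a complete graph. Accordingly $\pi|_P$ is the identity, a transposition, a translation, a transposition, or the identity.
\end{proof}

\begin{exam}
Let $\beta\colon W\times W\to W'$ be an alternating bilinear map of vector spaces over $\ff_2$. On $W\smallsetminus\{0\}$ take the lines $\{a,b,a+b\}$ with $\beta(a,b)\neq0$. The system is coherent because $\beta(x,a)+\beta(x,b)+\beta(x,a+b)=0$.

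For instance, let $(g_{st})$ be the adjacency matrix of any simple graph on $I$, and let $u(s)=e_s$ be the standard basis of $\ff_2^I$.

(a). Put $\beta(e_s,e_t)=g_{st}\in\ff_2$. The $\sigma_a$ preserve $\beta$, so $m$ does not depend on the vertex. We recover Tits's theorem for simply laced Coxeter groups.

(b). Put $\beta(e_s,e_t)=g_{st}(e_s+e_t)$. After applying $\td s$, the values of $\beta$ have the same form, with $g_{rt}$ replaced by $g_{rt}+g_{rs}g_{st}$ for $r\neq t$. This is local complementation at $s$. So local complementation of an arbitrary graph defines a $(2,3)$-graph.
\end{exam}

A {\em split\/} of a set $X$ is a partition of $X$ into two nonempty {\em sides}. We name a split by either side. Splits are the nonzero elements of $\ff_2^X$ modulo constants, and addition is symmetric difference. Two splits {\em cross\/} if each side of one meets each side of the other. If $A,B$ cross then $A,B,A+B$ are the three ways of pairing off four nonempty sets $X_1,\ldots,X_4$ that partition $X$. We take these triples as lines.

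\begin{theo}\label{splits}
The splits of any set form a coherent triple system. Hence $\Gamma(u)$ is a $(2,3)$-graph for every finite family $u$ of distinct splits.
\end{theo}

\begin{proof}
Suppose that a split $C$, seen as a function $X\to\ff_2$, fails to cross two members of a line. Then it is constant on one side of each. These two sides share one $X_i$, so $C$ is constant on the union of three of the $X_i$. This union contains a side of the third member, which therefore does not cross $C$ either. Apply propositions~\ref{delta} and~\ref{gu}.
\end{proof}

\subsection{Admissible graphs}

Let $X=\{0,\ldots,n\}$. The group $K_n$ of \cite{kra} is generated by involutions $t(a,b)$, $0\leq a<b\leq n$. We identify $t(a,b)$ with the interval $\{a+1,\ldots,b\}$, and so with a split of $X$. Let $\rho_A$ be the permutation of $X$ that reverses the interval $A$. The remaining relators are $ABAB$ for disjoint intervals, $A\,B\,A\,\rho_A(B)$ for $B\subsetneq A$, and
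\[ t(a,b-z)\;t(a+y,b)\;t(a,b-x)\;t(a+z,b)\;t(a,b-y)\;t(a+x,b) \]
for $x,y,z>0$ with $a+x+y+z=b$. As noted in \cite{kra}, the $\rho_A$ satisfy these relations. Any two distinct intervals $B,A$ are consecutive letters of a unique cyclic relator, and it has length $6$ exactly when they cross. Write $B\star A$ for the next letter, and put $A\star A=A$.

For a family $u$ of distinct intervals put $(u\cdot s)(t)=u(t)\star u(s)$. Let $2p$ be the length of the relator containing $u(t)u(s)$, and let $m(u;s,t)$ be the least positive multiple $k$ of $p$ with $u\cdot(st)^k=u$. The {\em admissible graph\/} of $u$ is the universal cover formed with this action and this $m$. The following shows that Krammer's main theorem is the special case of theorem~\ref{splits} in which all splits are intervals.

\begin{prop}\label{adm}
The admissible graph of $u$ is $\Gamma(u)$.
\end{prop}

\begin{proof}
We claim that
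\begin{equation}\label{star}
B\star A=\rho_A(B*A).
\end{equation}
This is clear if $A,B$ are disjoint or nested. For the long relator, a shift by two letters permutes $x,y,z$ cyclically, so two checks suffice. If $B=t(a,b-z)$ and $A=t(a+y,b)$, then $B+A=t(a,a+y)\cup t(b-z,b)$, which $\rho_A$ takes to $t(a,b-x)$. If $B=t(a+y,b)$ and $A=t(a,b-x)$, then $B+A=t(a,a+y)\cup t(b-x,b)$, which $\rho_A$ takes to $t(a+z,b)$.

Permutations of $X$ preserve crossing and sums. By (\ref{star}) and induction, $u\cdot g=\pi_g\circ(u\td g)$ for every word $g$, where $\pi_g$ is the product of the reversals met along the way. For $g=(st)^p$ we have $\pi_g=1$, and $u\td g=u$ by coherence. So $m=p$ always. The two constructions therefore give the same $m$ along every word, and have the same universal cover.
\end{proof}

\begin{coro}\label{cyclic}
Let $a_0<\cdots<a_{p-1}$ be the numbers which occur as $a$ or $b$ in a member $t(a,b)$ of $u$. Let $u'$ be obtained by replacing each $a_i$ by $a_{i+1}$, with indices in $\zz/p$ and $t(b,a)=t(a,b)$. Then $\Gamma(u)\cong\Gamma(u')$, preserving colours and base points.
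\end{coro}

\begin{proof}
Let $\phi\colon X\to\zz/p$ equal $i$ on $t(a_{i-1},a_i)$ for $0<i<p$, and $0$ elsewhere. As $\phi$ is surjective, pulling splits back along $\phi$ respects sums, crossing and non-crossing, and so does not change $\Gamma$. Now $t(a_i,a_j)$ is the pull-back of the split that cuts the circle $\zz/p$ after $i$ and after $j$. Hence $u$ and $u'$ are pull-backs of two families which differ by a rotation of $\zz/p$.
\end{proof}

\section{Classification}\label{s4}

\subsection{Finite $(2,3)$-graphs}

\begin{prop}\label{bound}
A finite $(2,3)$-graph of rank $r$ has at most $2^r-1$ walls. It is a residue of the Cayley graph of $K(E)$ for a coherent binary system $E$.
\end{prop}

\begin{proof}
If $w$ is farthest from $v$ then $C(v)\subset-C(w)$. By convexity the chambers fill $Q$, and the walls form a finite simplicial arrangement. Every intersection of walls is spanned by a face of a chamber. So any two walls belong to a block, and hence bound a common chamber. By (\ref{roots}), the roots at each vertex are a basis of one lattice. The roots of distinct walls are therefore distinct and nonzero modulo $2$, which gives the bound.

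It also follows that the walls and the $3$-element blocks form a binary system $E$. A line and a point off it lie in the system of a finite residue of rank $3$. By theorem~\ref{kr}(c), this residue is $A_2\times A_1$, $A_3$ or $A(3,7)$. In the first case the point is collinear with no point of the line, and in the second with two. In the third the system is a Fano plane with one line removed, and the point is collinear with at least two. So $E$ is coherent. The graph is $\Gamma(u)$, where $u$ lists the walls of one chamber, and proposition~\ref{gu} finishes the proof.
\end{proof}

For a root system $\Phi$ and a parabolic subsystem $J$, let $\Phi/J$ denote the restriction of the arrangement of $\Phi$ to $J^\perp$, and also its graph of chambers. It is simplicial. If $J\subset\Psi\subset\Phi$ are parabolic then $\Psi/J$ is a residue of $\Phi/J$.

\begin{theo}\label{finite}
The irreducible finite $(2,3)$-graphs are
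\[ A_r\ (r\geq1),\qquad D_r,\ D_r/A_1\ (r\geq4),\qquad E_r,\ E_r/A_1,\ E_r/A_2\ (r=6,7,8). \]
Every irreducible finite simplicial arrangement with at most three hyperplanes through each subspace of codimension $2$ has one of these as its graph of chambers.
\end{theo}

\begin{proof}
The graph of chambers of such an arrangement is a realisable fully coloured graph \cite[section~1]{kra}, and so a $(2,3)$-graph by theorem~\ref{label}. Hence the second statement follows from the first.

The listed arrangements are of this kind. Indeed, the hyperplanes through a flat of codimension $2$ form an arrangement $\Psi/J$ with $\Psi$ simply laced of rank at most $4$. Restrictions of type $A$ are of type $A$, and $D_4/A_2$ has three hyperplanes. The listed arrangements are irreducible because the highest root involves every simple root.

For completeness of the list we may assume rank $r\geq4$, by theorem~\ref{kr}(c). The standard realisation is {\em crystallographic\/}: every root is an integral combination of the roots at any vertex. By \cite{ch,cu1}, an irreducible crystallographic arrangement of rank $r\geq4$ is $A_r$, or is defined by the forms $x_i\pm x_j$ and $x_1,\ldots,x_k$ for some $0\leq k\leq r$, or is one of $24$ sporadic arrangements. (Their proof uses a computer.) The sporadic ones have the following numbers of hyperplanes \cite[table~1]{cm}.
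\[ \begin{array}{c|l}
r=4&15,\ 17,\ 18,\ 21,\ 22,\ 24,\ 25,\ 28,\ 30,\ 32,\ 32\\
r=5&25,\ 30,\ 33,\ 41,\ 46,\ 49\\
r=6&36,\ 46,\ 63,\ 68\\
r=7&63,\ 91\\
r=8&120
\end{array} \]
In the series, $k\geq2$ puts four hyperplanes through $x_1=x_2=0$, while $k=0,1$ give $D_r$ and $D_{r+1}/A_1$. Only nine sporadic arrangements satisfy the bound $2^r-1$. On the other hand, $E_r$, $E_r/A_1$, $E_r/A_2$ have $36,25,15$ hyperplanes for $r=6$; $63,46,30$ for $r=7$; and $120,91,63$ for $r=8$ \cite[appendix~C]{ot}. Rank and number of walls distinguish them from each other and from the three series. So they are these nine.
\end{proof}

\subsection{Finite admissible graphs}

\begin{lemm}\label{d4}
No family $u$ of distinct splits has $\Gamma(u)\cong D_4$.
\end{lemm}

\begin{proof}
Suppose otherwise. Let the central simple root $\alpha$ have label $A$, and let the others $\beta_1,\beta_2,\beta_3$ have labels $B_1,B_2,B_3$. By (\ref{roots}), the label of any wall is obtained from its root by substituting labels for simple roots. Two orthogonal roots of $D_4$ belong to a square, so their labels do not cross.

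Let $i\neq j$. Neither $B_i,B_j$ nor $A+B_i,A+B_j$ cross. So there are $\epsilon,\eta\in\ff_2^2$ such that the function $(B_i,B_j)$ omits $\epsilon$ and $\eta$ on one side of $A$, and omits $\epsilon$ and $\eta+(1,1)$ on the other. On some side it omits two values. Neither $B_i$ nor $B_j$ is constant there, so $B_i+B_j$ is constant there.

Two of the three pairs $\{i,j\}$ select the same side. After passing to complements we may assume that $B_1\cap A=B_2\cap A=B_3\cap A$. This set is neither empty nor $A$, so the $B_i$ are nested, say $B_1\subsetneq B_2\subsetneq B_3$. As $B_1\not\subset A$, the sets $A\cup(B_2\smallsetminus B_1)$ and $A\cup(B_3\smallsetminus B_2)$ cross. But they label the orthogonal roots $\alpha+\beta_1+\beta_2$ and $\alpha+\beta_2+\beta_3$.
\end{proof}

\begin{theo}\label{finadm}
The irreducible finite admissible graphs are $A_r$ ($r\geq1$) and the following five. Allowing arbitrary families of distinct splits gives no others.
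\[ \begin{array}{l|ccccc}
&D_4/A_1&D_5/A_1&E_6/A_2&E_6/A_1&E_7/A_2\\ \hline
\text{rank}&3&4&4&5&5\\
\text{walls}&7&13&15&25&30
\end{array} \]
\end{theo}

\begin{proof}
The diagrams $D_r$ ($r\geq6$), $E_7$ and $E_8$ contain $D_4\times A_1$, and $E_8$ contains $D_4\times A_2$. So every other graph in theorem~\ref{finite} has a residue $D_4$, and is excluded by proposition~\ref{gu} and lemma~\ref{d4}.

The intervals $\{i,i+1\}$, $1\leq i\leq r$, give $A_r$, because $\sigma_{\{i,j\}}$ acts on $2$-element sets as the transposition $(i\,j)$. The first three graphs in the table are residues of the last two. It remains to treat $E_6/A_1$ and $E_7/A_2$. Put $k=3$, $X=\{1,\ldots,6\}$ for the former and $k=4$, $X=\{0,\ldots,6\}$ for the latter.

The subsystems $A_1\times A_5\subset E_6$ and $A_2\times A_5\subset E_7$ identify these arrangements with the hyperplanes
\[ x_i=x_j,\qquad x_T:=\sum_{i\in T}x_i=0\quad(T\subset\{1,\ldots,6\},\ \#T=k) \]
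in the space $x_1+\cdots+x_6=0$. Label them by the splits $\{i,j\}$ and $T$ of $X$. Any two crossing labels lie in a line of one of three forms:
\begin{itemize}
\item $\{i,j\}$, $\{j,l\}$, $\{i,l\}$;
\item $\{i,j\}$, $T$, $T+\{i,j\}$, where $T$ contains exactly one of $i,j$;
\item for $k=4$, three sets $T$ whose complements in $\{1,\ldots,6\}$ are disjoint.
\end{itemize}
In each case the three linear forms are dependent. A non-crossing pair consists of some $\{i,j\}$ and a label whose form is fixed by $(i\,j)$. This transposition preserves the arrangement and fixes no third hyperplane through the intersection of the two. So the number of hyperplanes through it is even, and hence $2$. The graph is therefore $\Gamma(u)$, where $u$ lists the labels at any one chamber.

We claim that the simplicial cone
\[ x_1>\cdots>x_k,\qquad x_6>\cdots>x_{k+1},\qquad x_2+\cdots+x_{k+1}>0 \]
is a chamber. Put $P=\{1,\ldots,k\}$. On the cone, $x_T>0$ if $\#(T\cap P)=k-1$. If $\#(T\cap P)=k-2$ then $-x_T$ is a sum of $k-2$ forms of the previous kind, so $x_T<0$. Taking differences gives $x_i>x_j$ for $i\leq k<j$, and then $x_P>0$. So no hyperplane meets the cone.

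For $k=4$ its labels are $t(0,2)$, $t(1,3)$, $t(2,4)$, $t(4,6)$, $t(1,5)$. For $k=3$, on renaming the point $6$ as $0$, they are $t(0,2)$, $t(1,3)$, $t(3,5)$, $t(0,4)$, $t(1,4)$.
\end{proof}

The first three graphs in the table are called $A(3,7)$, $A(4,13)$ and $A(4,15)$ in \cite{kra}.

\subsection{Infinite $(2,3)$-graphs}

Finite triple systems give countably many graphs $\Gamma(u)$. By the next result, the second part of proposition~\ref{bound} does not extend to infinite graphs.

\begin{prop}\label{many}
There are $2^{\aleph_0}$ isomorphism classes of $(2,3)$-graphs of rank~$4$.
\end{prop}

\begin{proof}
Let $\#S=4$. Let $z\mapsto z'$ exchange $2k-1$ and $2k$, and let $z\mapsto z''$ exchange $2k$ and $2k+1$, for all $k\in\zz$. Let $V$ be the set of pairs $(P,z)$ with $P\subset S$, $\#P\in\{1,2\}$ and $z\in\zz$. Define a transitive action by
\[ (P,z)\,s=\begin{cases}(P,z')&\text{if }P=\{s\},\\ (P,z'')&\text{if }\#P=2\text{ and }s\notin P,\\ (P+\{s\},z)&\text{otherwise.}\end{cases} \]
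Choose any $\epsilon\colon\zz\to\{2,3\}$. Put $m((P,z);s,t)=\epsilon(\lfloor z/2\rfloor)$ if $P=S\smallsetminus\{s,t\}$, and $m=3$ otherwise.

Along a walk with alternating colours $s,t$, the set $D=P\smallsetminus\{s,t\}$ is constant. If $\#D=2$ then both colours act by $z\mapsto z''$, so $m$ is constant and the walk closes after two steps. If $\#D\leq1$ then the three possible sets $P$ form a path. Six steps run along it and back, and apply the same involution to $z$ at both ends. So we have a pregraph.

An entry $n(v;r,s)$ of a structure sequence vanishes only if $P=S\smallsetminus\{r,s\}$. This forces $D=S\smallsetminus\{r,s,t\}$. For this $D$, the edges concerned are the two opposite ones which exchange $z$ and $z''$, and the sequence is of the form $(1,1,e,1,1,e)$. All other sequences are constant. By theorem~\ref{kr}(b), the universal cover is a $(2,3)$-graph.

Together with its base vertex and the names of its colours, the cover determines $\epsilon$. So each isomorphism class arises from only countably many $\epsilon$.
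\end{proof}

\begin{ques}
Is every $(2,3)$-graph of the form $\Gamma(u)$ for some coherent triple system, necessarily infinite in general? We have not been able to decide this.
\end{ques}

\section{The Zariski closure of $K_n$}\label{s5}

Put $N=n+1$ and regard $X$ as the circle $\zz/N$. The generators of $K_n$ are the splits of $X$ into two arcs. We write $[i,j]$ for the arc $\{i,i+1,\ldots,j\}$. For an arc $A$ put
\[ \tau_A\,\alpha_A=-\alpha_A,\qquad \tau_A\,\alpha_B=\alpha_{\rho_A(B*A)}+[A\sim B]\,\alpha_A\quad(B\neq A\text{ as splits}). \]
By (\ref{roots}) and (\ref{star}), the generator $A$ acts on the roots by $\tau_A$. The $N$ splits with a one-point side cross nothing, and span a summand on which $K_n$ acts by signed permutations. Let $L$ be the complex span of the remaining $\alpha_B$. It is invariant, of dimension $N(N-3)/2$, and $K_n$ acts on it with finite kernel.

\begin{theo}\label{zariski}
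For $n\geq6$, the Zariski closure of the image of $K_n$ in $\GL(L)$ is $\{g\mid\det g=\pm1\}$.
\end{theo}

Assume $N\geq7$. Let $G\subset\GL(L)$ be generated by the $\tau_A$, for all arcs $A$ of length $2,\ldots,N-2$, and by the dihedral group of the circle. The latter permutes the $\tau_A$ by conjugation, and $\tau_{X\smallsetminus A}$ is $\tau_A$ times a dihedral symmetry. So the image of $K_n$ has index at most $2N$ in $G$.

We call the roots $\alpha_{[i,i+1]}$ {\em short}. For $x=\sum x_B\,\alpha_B\in L$ we have
\[ \tau_{[i,i+1]}\,x=x-f_i(x)\,\alpha_{[i,i+1]},\qquad f_i(x)=2x_{[i,i+1]}-\sum_{B\text{ separates }i,\,i+1}x_B. \]
We call these maps the {\em short reflections}.

\begin{lemm}\label{irr}
The $G$-module $L$ is irreducible.
\end{lemm}

\begin{proof}
Let $M$ be the submodule generated by the short roots. For $2\leq p\leq N-2$ it contains $\tau_{[1,p]}\,\alpha_{[p,p+1]}=\alpha_{[2,p+1]}+\alpha_{[1,p]}$ and its rotations. So the class of $\alpha_{[i+1,i+p]}$ in $L/M$ is of the form $(-1)^iy_p$, and $y_2=y_{N-2}=0$. For $2\leq p\leq N-3$, the module $M$ also contains
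\[ \tau_{[1,p+1]}\big(\alpha_{[2,p+1]}+\alpha_{[3,p+2]}\big)=\alpha_{[1,p]}+\alpha_{[p,p+2]}+\alpha_{[1,p+1]}. \]
Hence $y_{p+1}=-y_p+(-1)^py_3$, so that $y_p=(-1)^{p-1}(p-2)\,y_3$. Taking $p=N-2$ gives $y_3=0$. Thus $M=L$.

It follows that a proper submodule $M'$ contains no short root, so all $f_i$ vanish on it. Let $x\in M'$. Evaluation on the basis shows that
\[ f_3(\tau_{[1,3]}\,x)-f_1(x)-f_2(x)-f_3(x)=2\big(x_{[1,3]}+x_{[2,4]}-x_{[1,2]}-x_{[3,4]}\big). \]
So the right side vanishes on $M'$. Applying this to $\tau_{[4,j+1]}\,x$ gives
\[ x_{[2,j]}-x_{[3,j]}=x_{[1,2]}-x_{[1,3]}\qquad(4\leq j\leq N-2). \]
By rotation, adding the point $i$ at the start of an arc of length $2,\ldots,N-4$ changes the coordinate of $x$ by $c_i=x_{[i-1,i]}-x_{[i-1,i+1]}$. By reflection, adding $i$ at the end of such an arc changes it by a constant $c_i'$. In particular $c_i=-c'_{i+1}$.

Adding $i$ at the start of an arc of length $3\leq N-4$ removes $i$ from the end of its complement. Hence $c'_i=-c_i$, and all $c_i$ have the same value $c$. Computing $x_{[i,i+2]}$ in two ways gives $x_{[i+1,i+2]}=x_{[i,i+1]}-2c$. Going round the circle we find $c=0$. So all coordinates of $x$ have one value $\xi$. Finally $0=f_1(x)=(5-N)\,\xi$, and $x=0$.
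\end{proof}

\begin{lemm}\label{noform}
The group $G$ preserves no nonzero symmetric bilinear form on $L$.
\end{lemm}

\begin{proof}
Let $(\cdot,\cdot)$ be invariant. The norm $(\alpha_A,\alpha_A)=\nu_p$ depends only on the length $p$ of $A$, and $\nu_p=\nu_{N-p}$. Distinct non-crossing splits have disjoint sides $B,C$. Then $\tau_B$ negates $\alpha_B$ and fixes $\alpha_C$, so $(\alpha_B,\alpha_C)=0$.

Let $3\leq p\leq N-3$ and put $A=[1,p]$, $B=[-1,1]$, $C=[p-1,p+1]$. The arcs $B,C$ are disjoint, and distinct as splits because $N\geq7$. We have
\[ \alpha_A+\alpha_B=\tau_B\,\alpha_{[0,p]},\quad \alpha_A+\alpha_C=\tau_C\,\alpha_{[1,p-1]},\quad \alpha_A+\alpha_B+\alpha_C=\tau_B\tau_C\,\alpha_{[0,p-1]}. \]
Comparing norms gives $\nu_{p+1}+\nu_{p-1}=2\nu_p$. As $\nu_2=\nu_{N-2}$, all $\nu_p$ have one value $\nu$.

Whenever $A,B$ cross, $\alpha_A+\alpha_B$ is the image of a basis vector under $\tau_A$, so $(\alpha_A,\alpha_B)=-\nu/2$. Now $\tau_{[2,4]}$ takes the orthogonal pair $\alpha_{[1,2]}$, $\alpha_{[4,5]}$ to
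\[ \alpha_{[1,3]}+\alpha_{[2,4]},\qquad\alpha_{[3,5]}+\alpha_{[2,4]}, \]
whose product is $-\nu/2$. So $\nu=0$ and the form vanishes.
\end{proof}

\begin{proof}[Proof of theorem~\ref{zariski}]
Let $H\subset\SL(L)$ be the identity component of the Zariski closure of $G$. It is also the identity component of the closure of the image of $K_n$. By lemma~\ref{irr} and Clifford's theorem, $L$ is a direct sum of irreducible $H$-modules $L_j$ of equal dimension. On the span of the short roots, the short reflections act by the Tits representation of $\tilde A_{N-1}$, which contains nontrivial unipotent elements. So $H$ is not diagonalisable, and $\dim L_j\geq2$.

A reflection $\tau\in G$ then satisfies $\tau L_j\cap L_j\neq0$, so it preserves every $L_j$. Hence some $L_j$ contains a short root. It contains them all, because up to sign the short reflections move any short root to any other. Each of our generators of $G$ takes some short root to plus or minus a short root, and therefore preserves this $L_j$. So $H$ is irreducible on $L$.

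By \cite[proposition~6.4]{bh}, a connected irreducible algebraic subgroup of $\SL(L)$ that is normalised by a reflection of order $2$ is $\SL(L)$ or $\SO(L,q)$ for a nondegenerate quadratic form $q$. In the second case $G$ preserves $q$ up to scalars. A short reflection fixes a hyperplane, so it preserves $q$, and $q$ has the same nonzero value on all short roots. Then every generator of $G$ preserves $q$, contrary to lemma~\ref{noform}. So $H=\SL(L)$. Finally, all generators of $K_n$ have determinant $\pm1$, and $t(0,2)$ has determinant $-1$.
\end{proof}

\begin{rema}
The theorem fails for $n=5$. There is then an invariant form with $\nu_2=2$ and $\nu_3=3/2$. The product of two distinct basis vectors is $-1/2$ if both arcs have length $3$, is $-1$ for the other crossing pairs, and is $0$ otherwise.
\end{rema}

\end{document}
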